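\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ac}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\El}{{\mathcal E}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Optimal risk lower bounds using $f$-divergences, and the reconstruction of convex bodies in every $L^p$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best possible inequality between the Bayes risk of a finite decision problem and the $f$-divergences of the underlying probability measures is determined for every convex $f$, every prior and every loss. This gives the optimal form of the generalized Fano inequality of Gushchin and Guntuboyina. We then find the minimax rate in the problem to which Guntuboyina applied that inequality, the reconstruction of a convex body in $\R^d$ from $n$ noisy values of its support function. In the $L^p$ norm, the rate is $n^{-2/(d+3)}$ for $1\le p\le d+3$ and $n^{-(p+d-1)/(p(d+1))}$ for $p\ge d+3$. In the Hausdorff metric it is $n^{-1/(d+1)}$. No logarithmic factor appears.
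\end{abstract}

\section{Introduction}\label{intro}

\IEEEPARstart{S}{uppose} that $\theta\in\Theta$ is to be estimated from one draw $X$ from $P_\theta$, with loss $\ell(\rho(\theta,\hat\theta))$, where $\rho$ is a metric and $\ell$ is nonnegative and nondecreasing. Let $F\subseteq\Theta$ be finite and $\eta$-separated, and let $w$ be a prior on $F$. The minimax risk $R$ satisfies $R\ge\ell(\eta/2)r\ge\ell(\eta/2)\bar r_w$, where
\[
r:=\inf_T\max_{\theta\in F}P_\theta\{T\ne\theta\},\qquad
\bar r_w:=\inf_T\sum_{\theta\in F}w_\theta P_\theta\{T\ne\theta\}.
\]
Fano's method bounds these testing risks by means of divergences. Let $f:(0,\infty)\to\R$ be convex with $f(1)=0$, and put $f(0):=f(0+)$ and $f'(\infty):=\lim_{x\to\infty}f(x)/x$. If $P$ and $Q$ have densities $p$ and $q$ with respect to $\mu$, their $f$-divergence is
\[
D_f(P\|Q):=\int_{\{q>0\}}qf(p/q)\,d\mu+f'(\infty)P\{q=0\},
\]
with $0\cdot\infty=0$. We write $\phi_f(a,b)$ for the divergence between the Bernoulli laws with means $a$ and $b$.

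Guntuboyina \cite[Theorem II.1]{Gun11}, and independently and earlier Gushchin \cite{Gushchin}, proved that
\begin{equation}\label{old1}
\sum_{\theta\in F}w_\theta D_f(P_\theta\|Q)\ge\phi_f(1-\bar r_w,W)
\end{equation}
for every $Q$. Here $W:=\int w_{T(x)}\,dQ(x)$ and $T$ is the Bayes test. Unless $w$ is uniform, $W$ depends on $Q$ and on the experiment. Replacing it by $w_*:=\max_\theta w_\theta$ gives
\begin{equation}\label{old2}
I_f:=\inf_Q\sum_{\theta\in F}w_\theta D_f(P_\theta\|Q)\ge\phi_f(1-\bar r_w,w_*),
\end{equation}
which Chen, Guntuboyina and Zhang \cite{CGZ} proved for all zero-one losses. Later versions treat bounded losses, other information measures and quantiles \cite{GMS,EVG,Esposito}, and Melbourne \cite{Melbourne} adds a remainder to \eqref{old1} for strongly convex $f$. Inequality \eqref{old2} is sharp for the uniform prior. For other priors it can fall short by an arbitrarily large factor. The sharp bound is classical for the Kullback-Leibler divergence \cite{Erokhin,HoVerdu}.

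In section \ref{bayes}, we find the sharp bound for every $f$, every prior and every loss, allowing several reference measures in place of $Q$. The proof is a short duality argument. Section \ref{entropy} records the optimal form of the global entropy bounds of \cite[Theorem IV.1]{Gun11}.

The rest of the paper concerns the reconstruction of a convex body in $\R^d$ from $n$ noisy values of its support function. For this problem, \cite[Theorem V.1]{Gun11} gives the lower bound $n^{-2/(d+3)}$ in the $L^p$ norm for every finite $p$. For $p=2$, and hence for $p\le2$, this rate is known to be attained: see Gardner, Kiderlen and Milanfar \cite{GKM} for $d\le4$ and Guntuboyina \cite{Gun12} for all $d$. We know of no determination of the rate for larger $p$. In section \ref{bodies}, we show that the bound of \cite{Gun11} is of the right order exactly when $p\le d+3$, and we give the right order for all other $p$, including $p=\infty$. With uniformly distributed directions, our upper and lower bounds match for all sample sizes, noise levels and radii, up to constants depending only on $d$.

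The lower bounds in this application need only two-point comparisons. The main work is the matching upper bound, which is proved in section \ref{estimator}. It rests on a volume bound that is proved in section \ref{volume}.

\section{Optimal lower bounds for the Bayes risk}\label{bayes}

Let $F$ and $\ac$ be finite sets, let $L:F\times\ac\to[0,\infty)$ be a loss, and let $w$ be a prior on $F$ with positive weights. In this section,
\[
\bar r_w:=\inf_T\sum_{\theta\in F}w_\theta\E_\theta L(\theta,T),
\]
where $T$ takes values in $\ac$. Testing is the case $\ac=F$, $L(\theta,a)=1\{\theta\ne a\}$. Fix a partition of $F$ into classes $F_\alpha$, $\alpha\in G$. Each class will be compared with its own reference measure $Q_\alpha$.

The conjugate $f^*(b):=\sup_{x>0}(bx-f(x))$ is finite, convex and nondecreasing on $J:=(-\infty,f'(\infty))$. By Fenchel duality,
\begin{equation}\label{fenchel}
qf(p/q)=\sup_{b\in J}\,\bigl(bp-qf^*(b)\bigr)\qquad\text{for }p,q\ge0,
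\end{equation}
where the left side is read as $pf'(\infty)$ if $q=0$. Define
\begin{equation}\label{Psi}
\Psi(r):=\sup\Bigl\{\sum_{\theta\in F}w_\theta b_\theta-\lambda r-\sum_{\alpha\in G}\max_{a\in\ac}\sum_{\theta\in F_\alpha}w_\theta f^*\bigl(b_\theta-\lambda L(\theta,a)\bigr)\Bigr\}.
\end{equation}
The supremum is over $\lambda\ge0$ and real numbers $b_\theta$ for which all the arguments of $f^*$ lie in $J$. Finally, let
\[
r_-:=\sum_{\theta\in F}w_\theta\min_aL(\theta,a),\qquad
r_+:=\sum_{\alpha\in G}\min_a\sum_{\theta\in F_\alpha}w_\theta L(\theta,a).
\]
These are the risks of a statistician who is told only $\theta$, or only the class of $\theta$.

\begin{theorem}\label{main}
For all probability measures $P_\theta$, $\theta\in F$, and $Q_\alpha$, $\alpha\in G$, on a common space,
\begin{equation}\label{main.eq}
\sum_{\alpha\in G}\sum_{\theta\in F_\alpha}w_\theta D_f(P_\theta\|Q_\alpha)\ge\Psi(\bar r_w).
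\end{equation}
For every $r\in[r_-,r_+]$, there are probability measures $P_\theta$ and $Q_\alpha$ on $\ac$ for which $\bar r_w=r$ and equality holds.
\end{theorem}

\begin{IEEEproof}
Let $T$ be a Bayes rule and let $\theta\in F_\alpha$. At each sample point $x$, use the value $b=b_\theta-\lambda L(\theta,T(x))$ in \eqref{fenchel}. Integration gives
\[
D_f(P_\theta\|Q_\alpha)\ge b_\theta-\lambda\E_\theta L(\theta,T)-\int f^*\bigl(b_\theta-\lambda L(\theta,T)\bigr)\,dQ_\alpha .
\]
Multiply by $w_\theta$, sum over $F_\alpha$, and bound the resulting $Q_\alpha$-integral by the maximum of its integrand. Summing over $\alpha$ proves \eqref{main.eq}.

For the second assertion, consider
\[
H:=\sum_\alpha\sum_{\theta\in F_\alpha}w_\theta\sum_{a\in\ac}\Bigl[\bigl(c_{\theta a}+\lambda L(\theta,a)\bigr)P_\theta(a)-f^*(c_{\theta a})Q_\alpha(a)\Bigr]-\lambda r .
\]
Here $P_\theta$ and $Q_\alpha$ range over probability vectors on $\ac$, while $\lambda\ge0$ and $c_{\theta a}\in J$. The function $H$ is continuous, affine in $(P,Q)$ and concave in $(\lambda,c)$, and $(P,Q)$ ranges over a compact convex set. The minimax theorem \cite{Sion} therefore gives $\min_{P,Q}\sup_{\lambda,c}H=\sup_{\lambda,c}\min_{P,Q}H$.

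By \eqref{fenchel}, $\sup_{\lambda,c}H$ equals the left side of \eqref{main.eq} if the rule $T(x)=x$ has average risk at most $r$. Otherwise it is infinite. On the other hand, with $b_\theta:=\min_a(c_{\theta a}+\lambda L(\theta,a))$,
\[
\min_{P,Q}H=\sum_\theta w_\theta b_\theta-\lambda r-\sum_\alpha\max_a\sum_{\theta\in F_\alpha}w_\theta f^*(c_{\theta a})\le\Psi(r),
\]
because $b_\theta-\lambda L(\theta,a)\le c_{\theta a}$ and $f^*$ is nondecreasing. Hence there is a family with $\bar r_w\le r$ for which the left side of \eqref{main.eq} is at most $\Psi(r)$. (If $\Psi(r)=\infty$, any family with $\bar r_w\le r$ will do, and one exists since $r\ge r_-$.)

Now replace $P_\theta$ by $(1-\tau)P_\theta+\tau Q_\alpha$ for $\theta\in F_\alpha$, where $0\le\tau\le1$. By convexity, no divergence increases. The Bayes risk is continuous in $\tau$. At $\tau=1$ it is at least $r_+$, since the law of the observation then depends only on the class. So $\bar r_w=r$ for some $\tau$, and \eqref{main.eq} forces equality for this family.
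\end{IEEEproof}

With one class, $[r_-,r_+]$ is the whole range of possible Bayes risks. In that case $\Psi$ is a rate-distortion function for $f$-divergences, a notion that goes back to Ziv and Zakai \cite{ZivZakai}; see also \cite{MGY}. For $f(x)=x\log x$, formula \eqref{Psi} is the classical dual form of the rate-distortion function \cite{Csiszar}. Dual representations of divergences were used to bound Bayes risks in \cite{EVG}. The feature of \eqref{Psi} that makes it exact is the separate shift $b_\theta$ for each parameter value.

For testing, the shifts can be optimized one at a time, which leaves only two real variables.

\begin{corollary}\label{testing}
In the testing problem, $I_f\ge\Psi(\bar r_w)$, where
\begin{equation}\label{water}
\Psi(r)=\sup_{\lambda,\beta\ge0}\Bigl\{\lambda(1-r)-\beta-\sum_{\theta\in F}w_\theta\gamma_\lambda(\beta/w_\theta)\Bigr\}
\end{equation}
and $\gamma_\lambda(y):=\inf\{f^*(b)-b:\ b+\lambda\in J,\ f^*(b+\lambda)-f^*(b)\le y\}$, with $\inf\emptyset=\infty$. For every $f$, $w$ and $r\in[0,1-w_*]$, some experiment has $\bar r_w=r$ and $I_f=\Psi(r)$.
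\end{corollary}

\begin{IEEEproof}
Take one class and replace $b_\theta$ by $b_\theta+\lambda$ in \eqref{Psi}. The expression in braces becomes
\begin{equation}\label{braces}
\lambda(1-r)-\sum_\theta w_\theta\bigl(f^*(b_\theta)-b_\theta\bigr)-\max_\theta w_\theta\bigl(f^*(b_\theta+\lambda)-f^*(b_\theta)\bigr).
\end{equation}
Let $\beta$ be an upper bound for the last maximum, and optimize over each $b_\theta$.
\end{IEEEproof}

If all the $b_\theta$ in \eqref{braces} are required to be equal, the supremum is $\phi_f(1-r,w_*)$ for $r\le1-w_*$. Thus \eqref{old2} is a special case.

\begin{example}[Kullback-Leibler divergence]\normalfont
For $f(x)=x\log x$ and $\lambda>0$, one has $\gamma_\lambda(y)=z-1-\log z$ with $z:=\min\{1,y/(e^\lambda-1)\}$. Corollary \ref{testing} is then the known sharp form of Fano's inequality for a given prior \cite{Erokhin,HoVerdu}.
\end{example}

\begin{example}[Chi-squared divergence]\normalfont
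For $f(x)=x^2-1$, we have $f^*(b)=1+b_+^2/4$. For $l>0$, this gives
\[
\gamma_{2l}(y)=\begin{cases}1+2l-2\sqrt y,&y\le l^2,\\[2pt] \bigl(1-(y-l^2)/(2l)\bigr)_+^2,&y\ge l^2.\end{cases}
\]
Let $w$ have one atom of mass $1/2$ and $N$ atoms of mass $1/(2N)$, and suppose that $\bar r_w=1/4$. Inequality \eqref{old2} gives $I_f\ge1/4$ for every $N$. The choice $\lambda=N$, $\beta=N/8$ in \eqref{water} gives $I_f\ge N/8-1$.
\end{example}

\section{The optimal bound from global entropy}\label{entropy}

Theorem IV.1 of \cite{Gun11} bounds $R$ using a packing number $N$ of $\Theta$ and a covering number $M$ of the family $\{P_\theta\}$. It is stated for the Kullback-Leibler and power divergences. The best bound on the testing risk in terms of these numbers is as follows, for every $f$. The pigeonhole step in the proof is the one by which Yang and Barron \cite{YangBarron} relate global and local entropy.

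\begin{corollary}\label{global}
Let $|F|=N>M$, and suppose that $M$ probability measures $Q_\alpha$ satisfy $\max_{\theta\in F}\min_\alpha D_f(P_\theta\|Q_\alpha)\le\epsilon^2$. Put $k:=\lceil N/M\rceil$ and $s:=\max\{a\in[0,1]:\phi_f(a,1/k)\le\epsilon^2\}$. Then $r\ge1-s$. For all $N>M$, $f$ and $\epsilon$, equality holds for some such family.
\end{corollary}

\begin{IEEEproof}
Some $Q_\alpha$ is within divergence $\epsilon^2$ of $k$ of the measures $P_\theta$. Apply \eqref{old2} to the uniform prior on these $k$ parameter values.

For equality, split $F$ into at most $M$ classes of size at most $k$, and give each class its own set of $k$ sample points. Let $Q_\alpha$ be uniform on the set of class $\alpha$. Let $P_\theta$ put mass $s$ on a point of that set reserved for $\theta$, and spread the remaining mass evenly over the other $k-1$ points. Each divergence is $\phi_f(s,1/k)$, and the natural test errs with probability at most $1-s$.
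\end{IEEEproof}

For the chi-squared divergence, this gives $r\ge1-1/k-\epsilon\sqrt{k-1}/k$. The corresponding bound in \cite{Gun11} is $1-1/N-\sqrt{(1+\epsilon^2)M/N}$.

\section{Minimax rates for the reconstruction of convex bodies}\label{bodies}

Let $d\ge2$ and $m:=d-1$. Let $\K^d(\Gamma)$ be the set of convex bodies in the centered ball of radius $\Gamma$ in $\R^d$, and let $h_K(u):=\sup_{x\in K}\langle x,u\rangle$. We observe directions $u_1,\dots,u_n\in S^{d-1}$ and
\[
Y_i=h_K(u_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $\xi_i$ are independent $N(0,\sigma^2)$ variables and $\sigma\ge0$. The \emph{design} $(u_1,\dots,u_n)$ may be fixed or random. It is independent of the errors, and its law does not depend on $K$. The minimax risk is
\[
r_n(p,\Gamma):=\inf_{\hat h}\sup_{K\in\K^d(\Gamma)}\E_K\|\hat h-h_K\|_p,\qquad1\le p\le\infty .
\]
As in \cite{Gun11}, $\hat h$ may be any bounded function on $S^{d-1}$; requiring it to be a support function changes the risk by a factor of at most two. Norms are taken with respect to the uniform probability measure, and $p=\infty$ corresponds to the Hausdorff metric.

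Put $\kappa:=\min\{1,\sigma^2/(n\Gamma^2)\}$, and for $a\in\{0,2\}$ define
\[
\psi_a(v):=\max\bigl\{v^{2/(m+2a)},\ v^{(1+m/p)/(m+a)}\bigr\}.
\]
For $v\le1$, the first entry is the larger when $p\le m+2a$, and the second is the larger when $p\ge m+2a$. We call a fixed design \emph{$A$-dense} if every unit vector is within distance $An^{-1/m}$ of some $u_i$. This is the type of condition used in \cite{GKM}. From now on, $c$ and $C$ denote positive constants that depend only on $d$, and also on $A$ where $A$-dense designs are concerned.

\begin{theorem}\label{rates}
The following hold for all $p\in[1,\infty]$, $\sigma\ge0$ and $\Gamma>0$.
\begin{enumerate}
\item[(a)] For every $n$ and every design,
\[
r_n(p,\Gamma)\ge c\,\Gamma\bigl(\psi_2(\kappa)+\psi_0(1/n)\bigr).
\]
\item[(b)] If the directions are independent and uniformly distributed, then for every $n$,
\[
r_n(p,\Gamma)\le C\,\Gamma\bigl(\psi_2(\kappa)+\psi_0(1/n)\bigr).
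\]
\item[(c)] For almost every sequence $u_1,u_2,\dots$ of independent uniform directions and all large $n$, the fixed design $(u_1,\dots,u_n)$ satisfies
\[
r_n(p,\Gamma)\le C\,\Gamma\bigl(\psi_2(\kappa)+\psi_0(n^{-1}\log n)\bigr).
\]
\item[(d)] Every $A$-dense design satisfies
\[
r_n(p,\Gamma)\le C\,\Gamma\bigl(\psi_2(\kappa)+n^{-(1+1/p)/m}\bigr).
\]
If $A$ is large enough in terms of $d$, then for every $n$ some $A$-dense design satisfies the reverse inequality with $c$ in place of $C$.
\end{enumerate}
\end{theorem}

For fixed $\sigma>0$ and $\Gamma$, the term $\psi_2(\kappa)$ dominates in (a), (b) and (c). For the designs in (b) and (c), the theorem therefore says that
\begin{equation}\label{elbow}
r_n(p,\Gamma)\asymp\begin{cases}n^{-2/(d+3)},&1\le p\le d+3,\\[2pt] n^{-(p+d-1)/(p(d+1))},&d+3\le p<\infty,\\[2pt] n^{-1/(d+1)},&p=\infty,\end{cases}
\end{equation}
and by (a) no design does better.

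\begin{remark}\normalfont
For $p>d+3$, part (a) improves the lower bound of \cite{Gun11} by a power of $n$. As for upper bounds, the optimal $L^2$ rate and Vitale's inequality $\|h_K-h_L\|_\infty\le C\|h_K-h_L\|_2^{2/(d+1)}$ on $\K^d(1)$ \cite{Vitale} give only $n^{-4/((d+1)(d+3))}$ in the Hausdorff metric. For $d=2$, Cai, Guntuboyina and Wei \cite{CGW} showed that the worst-case rate for estimating $h_K$ in one given direction is $n^{-1/3}$. By \eqref{elbow}, the same rate is attained in all directions simultaneously.
\end{remark}

\begin{remark}\normalfont
For $p=\infty$, parts (a) and (d) match, so every $A$-dense design is optimal for the Hausdorff metric. This fails for other $p$. For instance, if $p=2$ and $d\ge14$, some $A$-dense designs do not permit the rate $n^{-2/(d+3)}$.
\end{remark}

By scaling, we take $\Gamma=1$ in the rest of the paper. We write $B$ for the closed unit ball of the space under discussion.

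\begin{IEEEproof}[Proof of the lower bounds in Theorem \ref{rates}]
Let two bodies have support functions $h_0,h_1$, and let $V$ be the total variation distance between the corresponding laws of the data. For every seminorm, the triangle inequality gives Le Cam's bound
\begin{equation}\label{lecam}
\E_0\|\hat h-h_0\|+\E_1\|\hat h-h_1\|\ge(1-V)\|h_1-h_0\| .
\end{equation}
Suppose that $|h_1-h_0|\le t$ and that $h_1=h_0$ outside a set $U$. Let $\bar N(U)$ be the expected number of directions in $U$. Coupling gives $V\le\bar N(U)$. If $\sigma>0$, Pinsker's inequality gives $V\le t\bar N(U)^{1/2}/(2\sigma)$. Consequently, for $\beta\in\{m/2,m\}$ and a small enough $c\le 1/2$,
\begin{equation}\label{choice}
\bar N(U)\le Cnt^\beta\quad\text{and}\quad t=c\max\{n^{-1/\beta},\kappa^{1/(\beta+2)}\}\quad\Longrightarrow\quad V\le\tfrac12 .
\end{equation}

First take $\beta=m$ and $t$ as in \eqref{choice}. Averaging over centers shows that some spherical cap $U$ of angular radius $2t$ has $\bar N(U)\le Cnt^m$. Let $v$ be its center, and let
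\[
K_0:=\{x\in\tfrac12B:\langle x,v\rangle\le0\},\qquad K_1:=\conv(K_0\cup\{tv\}).
\]
If $u$ makes the angle $\vartheta$ with $v$, then $h_{K_1}(u)-h_{K_0}(u)=(t\cos\vartheta-\frac12\sin\vartheta)_+$. This is at most $t$, vanishes outside $U$, and is at least $t/2$ for $\vartheta\le t/2$. By \eqref{lecam},
\begin{equation}\label{low1}
r_n(p,1)\ge c\,t^{1+m/p}\ge c\max\{n^{-(1+m/p)/m},\kappa^{(1+m/p)/(m+2)}\}.
\end{equation}

Next take $\beta=m/2$ and the corresponding $t$. We use Assouad's method, as in \cite{Gun12}. There are at least $ct^{-m/2}$ disjoint open caps of angular radius $3\sqrt t$. At least half of them have $\bar N\le Cnt^{m/2}$. Call these $U_1,\dots,U_k$, with centers $v_1,\dots,v_k$. The function
\[
b_j(u):=\bigl((\tfrac12+t)\langle u,v_j\rangle-\tfrac12\bigr)_+
\]
is at most $t$, vanishes outside $U_j$, and is at least $t/2$ within angle $\sqrt t$ of $v_j$. For $\tau\in\{0,1\}^k$, the convex hull of $\frac12B$ and the points $(\frac12+t)v_j$ with $\tau_j=1$ has support function $\frac12+\sum_j\tau_jb_j$. Apply \eqref{lecam}, with the $L^1(U_j)$ seminorm, to each pair of vectors $\tau$ that differ only in coordinate $j$. Averaging over $\tau$ and summing over $j$ gives
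\begin{equation}\label{low2}
r_n(p,1)\ge r_n(1,1)\ge\tfrac14\sum_j\|b_j\|_1\ge ct\ge c\max\{n^{-2/m},\kappa^{2/(m+4)}\}.
\end{equation}
Inequalities \eqref{low1} and \eqref{low2} prove (a).

For the last assertion of (d), let $\delta:=n^{-1/m}$ and fix a unit vector $e$. Start with a $C$-dense design, and move every direction in the band $|\langle u,e\rangle|<\delta$ to a nearest point on the boundary of the band. The new design is $A$-dense for large $A$. The functions
\[
\tfrac12+\tfrac12|\langle u,e\rangle|\qquad\text{and}\qquad\tfrac12+\tfrac12\max\{|\langle u,e\rangle|,\delta\}
\]
are support functions of bodies in $\K^d(1)$. They agree on the design, and their $L^p$ distance is at least $c\delta^{1+1/p}$. Now use \eqref{lecam} with $V=0$, together with (a).
\end{IEEEproof}

\section{An estimator and its risk}\label{estimator}

In this section we prove the upper bounds in Theorem \ref{rates}. Our estimator depends on neither $p$ nor $\sigma$. At each point, it selects the candidate body that agrees with the data down to the finest scale. This is in the spirit of Lepski's method \cite{Lepski} and of the one-dimensional estimators in \cite{CaiLow,CGW}. In higher dimensions the shape of the averaging window is unknown as well as its size, and we let each candidate supply its own windows.

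We write $|U|$ for the volume of $U\subseteq\R^m$. We use John's theorem: a convex body in $\R^m$ contains an ellipsoid whose dilate by $m$ about its center contains the body. For a body symmetric about the origin, the ellipsoid can be centered there and $m$ can be replaced by $\sqrt m$.

Let $I:=[-1,1]^m$ and $\pi(x):=(x,1)/\sqrt{1+|x|^2}$. The sphere is covered by $2d$ rotated copies of $\pi(I)$, so it suffices to estimate $h_K$ on $\pi(I)$. Equivalently, we estimate
\[
g_K(x):=h_K(x,1)+|x|^2
\]
on $I$. This function belongs to the class $\G$ of functions $g$ on $\R^m$ for which $g(x)-|x|^2$ is convex and $1$-Lipschitz.

Let $B_1\subset\R^m$ be the ball provided by Lemma \ref{geom} below; it depends only on $d$. We use only the directions of the form $u_i=\pi(X_i)$ with $X_i\in B_1$. For these, put
\[
Z_i:=\sqrt{1+|X_i|^2}\,Y_i+|X_i|^2=g_K(X_i)+\zeta_i .
\]
Given the design, the $\zeta_i$ are independent centered normal variables with variances at most $C\sigma^2$. Let $N(U)$ be the number of indices with $X_i\in U$. The pullback by $\pi$ of the uniform measure has a density between $c$ and $C$ on $B_1$.

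For $g\in\G$, define
\[
\Delta_g(x,y):=g(x+y)+g(x-y)-2g(x),\qquad M_g(x,t):=\{y:\Delta_g(x,y)\le t\}.
\]
The function $\Delta_g(x,\cdot)$ is even and convex, and
\begin{equation}\label{delta}
2|y|^2\le\Delta_g(x,y)\le2|y|+2|y|^2 .
\end{equation}
Hence $M_g(x,t)$ is a symmetric convex body. It is the projection of a Macbeath region \cite{Macbeath} of the epigraph of $g$, translated to the origin. By \eqref{delta} and convexity,
\begin{equation}\label{doubling}
\tfrac14B\subseteq M_g(x,1)\subseteq B,\qquad M_g(x,t)\subseteq M_g(x,\lambda t)\subseteq\lambda M_g(x,t)\quad\text{for }\lambda\ge1 .
\end{equation}

Let $\T:=\{1,1/2,\dots,t_*\}$ be the set of \emph{levels}, where $t_*$ is the largest power of two not exceeding $n^{-2}$. A \emph{window} is a solid ellipsoid defined by an inequality with rational coefficients. (Rationality serves only to ensure measurability.) Put $c_0:=\frac12(320\sqrt m)^{-m}$. We say that $g$ \emph{passes} at $(x,t)$ if
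\begin{equation}\label{pass}
\Bigl|\sum_{X_i\in E}\bigl(Z_i-g(X_i)\bigr)\Bigr|<tN(E)
\end{equation}
for every window $E$ such that
\begin{equation}\label{window}
E\subseteq x+80M_g(x,t)\qquad\text{and}\qquad|E|\ge c_0|M_g(x,t)| .
\end{equation}
Note that \eqref{pass} requires $N(E)\ge1$.

Since $\K^d(1)$ is totally bounded in the Hausdorff metric, there is a finite list of functions $g_L$, $L\in\K^d(1)$, such that every $g_K$ is within $t_*/2$ of one of them on $B_1$. Call these the candidates. For $x\in I$, take the first candidate that passes at $x$ for the longest initial run of levels $1,1/2,\dots$, and let $\hat g(x)$ be its value at $x$. The corresponding estimator of $h_K$ is bounded by one in absolute value.

\begin{lemma}\label{compare}
If $g,\tilde g\in\G$ both pass at $x$ at all the levels $1,1/2,\dots,t$, then $|g(x)-\tilde g(x)|\le7t$.
\end{lemma}

\begin{IEEEproof}
Write $M:=M_g(x,t)$ and $\tilde M:=M_{\tilde g}(x,t)$. Assume for the moment that
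\begin{equation}\label{induct}
M\subseteq80\tilde M\qquad\text{and}\qquad\tilde M\subseteq80M .
\end{equation}
Choose a centered ellipsoid $\El$ with $\El\subseteq M\subseteq\sqrt m\,\El$. For $z\in\frac34M$, the set $x+z+\frac14\El\subseteq x+M$ contains a window $E$ of at least half its volume. By \eqref{induct}, $E$ satisfies \eqref{window} for both functions. So the average of $g-\tilde g$ over the design points in $E$ lies in $(-2t,2t)$. Since $E$ is connected, it contains a point at which $|g-\tilde g|<2t$.

Thus $\Pi:=\{y\in M:|g-\tilde g|(x+y)\le2t\}$ satisfies $\frac34M\subseteq\Pi+\frac14M$. Comparing support functions gives $\frac12M\subseteq\conv\Pi$. Taking $z=0$ above also gives a point $y_0\in\Pi\cap\frac14M$.

Let $s_0$ be a subgradient of $g$ at $x$. For $y\in M$, we have $0\le g(x+y)-g(x)-\langle s_0,y\rangle\le t$. The convex function
\[
\varphi(y):=\tilde g(x+y)-g(x)-\langle s_0,y\rangle
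\]
therefore lies in $[-2t,3t]$ on $\Pi$. Hence $\varphi\le3t$ on $\frac12M$, and $\varphi(0)\ge2\varphi(y_0)-\varphi(2y_0)\ge-7t$. As $\varphi(0)=\tilde g(x)-g(x)$, this is the required bound.

It also follows that $\Delta_{\tilde g}(x,y)\le20t$ on $\frac12M$, so that $M\subseteq40\tilde M$ by \eqref{doubling}. By symmetry, $\tilde M\subseteq40M$. Using \eqref{doubling} again, we obtain \eqref{induct} at level $t/2$. Since \eqref{induct} holds at level $1$, induction shows that it holds at each level in the statement.
\end{IEEEproof}

Fix $K$, and fix a candidate $g$ within $t_*/2$ of $g_K$ on $B_1$. Let $t(x)$ be the largest level at which $g$ fails to pass at $x$, and let $t(x):=0$ if there is none. The selected candidate passes for at least as long a run as $g$ does. Lemma \ref{compare}, or the trivial bound when $t(x)=1$, gives
\begin{equation}\label{error}
|\hat g(x)-g_K(x)|\le C\bigl(t(x)+n^{-2}\bigr)\qquad\text{for all }x\in I .
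\end{equation}

A union bound over points $x$ would cost a logarithm. We avoid it by charging each failure to a set of slopes. The next lemma says that the smaller $M_g(x,t)$ is, the more slopes can be charged. It is proved in section \ref{volume}.

\begin{lemma}\label{geom}
There are balls $B_0,B_1\subset\R^m$ and a constant $C_1$, depending only on $d$, with the following property. For every $g\in\G$ there are convex bodies $\Omega(s,t)\subseteq B_1$, defined for $s\in B_0$ and $0<t\le1$, continuous in $s$ and increasing in $t$, such that for all $x\in I$ and $0<t\le1$ the set
\[
\Sigma(x,t):=\bigl\{s\in B_0:\ x+80M_g(x,t)\subseteq\Omega(s,t),\ \ |\Omega(s,t)|\le C_1|M_g(x,t)|\bigr\}
\]
satisfies $|\Sigma(x,t)|\,|M_g(x,t)|\ge ct^m$.
\end{lemma}

Put $c_1:=c_0/C_1$, and let $c_2$ and $C_2$ be positive constants, to be chosen according to the design. Call a convex body $\Omega\subseteq B_1$ \emph{balanced} if
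\[
N(\Omega)\le C_2n|\Omega|\qquad\text{and}\qquad N(E)\ge c_2n|\Omega|\ \text{ for every window }E\subseteq\Omega\text{ with }|E|\ge c_1|\Omega| .
\]
Let $\Xi(\Omega)$ be the supremum of $|\sum_{X_i\in E}\zeta_i|$ over all windows $E\subseteq\Omega$. For $s\in B_0$, define
\begin{align*}
W_0(s)&:=\max\bigl\{|\Omega(s,t)|:\ t\in\T,\ \Omega(s,t)\text{ is not balanced}\bigr\},\\
W_2(s)&:=\max\bigl\{t^2|\Omega(s,t)|:\ t\in\T,\ \Omega(s,t)\text{ is balanced},\ \Xi(\Omega(s,t))\ge\tfrac12c_2nt|\Omega(s,t)|\bigr\},
\end{align*}
with $\max\emptyset:=0$.

Suppose that $t=t(x)>0$. Then \eqref{pass} fails for some window $E$ satisfying \eqref{window}. Since $|g-g_K|\le t/2$ on $B_1$, this window has $|\sum_{X_i\in E}\zeta_i|\ge tN(E)/2$. For every $s\in\Sigma(x,t)$, we have $E\subseteq\Omega(s,t)$ and $|E|\ge c_1|\Omega(s,t)|$. Split $\Sigma(x,t)$ into the part $\Sigma_2(x)$ where $\Omega(s,t)$ is balanced and the remaining part $\Sigma_0(x)$. The definitions then give
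\begin{equation}\label{charge}
t(x)^a\,|\Omega(s,t(x))|\le W_a(s)\qquad\text{for }s\in\Sigma_a(x),\ a\in\{0,2\}.
\end{equation}
Assign $x$ to $I_2$ if $|\Sigma_2(x)|\ge|\Sigma_0(x)|$, and to $I_0$ otherwise. Let $t_a(x):=t(x)1\{x\in I_a\}$, so that $t(x)=t_0(x)+t_2(x)$ on $I$.

\begin{lemma}\label{norms}
For $a\in\{0,2\}$,
\begin{equation}\label{norms.eq}
\sup_I t_a^{\,m+a}\le C\int_{B_0}W_a(s)\,ds\qquad\text{and}\qquad\int_It_a(x)^{m+2a}\,dx\le C\int_{B_0}W_a(s)^2\,ds .
\end{equation}
Consequently, if $\E W_a(s)^2\le Cv^2$ for all $s\in B_0$, then $\E\|t_a\|_{L^p(I)}\le C\psi_a(v)$ for all $p\in[1,\infty]$.
\end{lemma}

\begin{IEEEproof}
Let $x\in I_a$. Lemma \ref{geom} and \eqref{charge} give
\begin{equation}\label{pointwise}
t(x)^{m+a}\le C\,|\Sigma_a(x)|\,t(x)^a|M_g(x,t(x))|\le C\int_{\Sigma_a(x)}W_a(s)\,ds .
\end{equation}
This proves the first inequality.

Now fix $s$ and let $I_a(s):=\{x\in I_a:s\in\Sigma_a(x)\}$. If this set is nonempty, let $t'$ be the largest value of $t(x)$ on it. Every $x\in I_a(s)$ lies in $\Omega(s,t(x))\subseteq\Omega(s,t')$. So by \eqref{charge},
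\[
\int_{I_a(s)}t(x)^a\,dx\le(t')^a|\Omega(s,t')|\le W_a(s).
\]
Multiply \eqref{pointwise} by $t(x)^a$, integrate over $I_a$, and apply Fubini's theorem. This proves the second inequality.

Put $q:=m+2a$. By \eqref{norms.eq} and Jensen's inequality, $\E\|t_a\|_q\le Cv^{2/q}$ and $\E\|t_a\|_\infty\le Cv^{1/(m+a)}$. The first of these covers all $p\le q$. For $p>q$, use $\|t_a\|_p\le\|t_a\|_q^{q/p}\|t_a\|_\infty^{1-q/p}$ and H\"older's inequality. The resulting exponent of $v$ is
\[
\frac2p+\frac{1-q/p}{m+a}=\frac{1+m/p}{m+a},
\]
as required.
\end{IEEEproof}

\begin{lemma}\label{noise}
For every design and every $s\in B_0$, we have $\E W_2(s)^2\le C(\sigma^2/n)^2$. Here $C$ depends on $d$, $c_2$ and $C_2$.
\end{lemma}

\begin{IEEEproof}
We may assume that $\sigma>0$ and condition on the design. Ellipsoids form a Vapnik-Chervonenkis class whose dimension depends only on $d$. The entropy bound for such classes and chaining \cite[Theorem 2.6.4 and Corollary 2.2.5]{vdVW} give
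\[
\E\,\Xi(\Omega)^6\le C\bigl(\sigma^2N(\Omega)\bigr)^3 .
\]
Put $v:=\sigma^2/n$ and $z_t:=t^2|\Omega(s,t)|$. If $\Omega(s,t)$ is balanced, Markov's inequality bounds the probability of the event in the definition of $W_2$ by $C(v/z_t)^3$. Since $z_{2t}\ge4z_t$,
\[
\E W_2(s)^2\le v^2+C\sum_{t\in\T:\,z_t>v}z_t^2\,(v/z_t)^3\le Cv^2 ,
\]
which proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem \ref{rates}]
If $\sigma^2\ge n$, the bounds are trivial because the loss is at most two. Otherwise $\kappa=\sigma^2/n$. By \eqref{error} and Lemmas \ref{norms} and \ref{noise},
\[
\E\|\hat g-g_K\|_{L^p(I)}\le C\bigl(\psi_2(\kappa)+n^{-2}+\E\|t_0\|_{L^p(I)}\bigr).
\]
The term $n^{-2}$ is dominated by the design term in each of (b), (c) and (d). It remains to bound $t_0$.

We shall use the following observation. Apply an affine map to a convex body $\Omega$ so that $B\subseteq\Omega\subseteq mB$. An ellipsoid in $\Omega$ of volume at least $c_1|\Omega|/2$ has semi-axes at most $m$, and their product is at least $c_1/2$. It therefore contains a ball of radius $c_3:=c_1m^{1-m}/2$. In particular, it contains a translate of $(c_3/m)\Omega$.

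\emph{Part (b).} Fix $s\in B_0$ and $v>0$. Consider the bodies $\Omega(s,t)$, $t\in\T$, whose volumes lie in $(v,2v]$. If there are any, let $\Omega$ be the largest. In the position just described, take a grid of cubes of diameter $c_3$. At most $C$ of its cubes lie in $\Omega$. Every ellipsoid in $\Omega$ whose original volume is at least $c_1v$ contains one of them.

The expected number of design points is at least $c'nv$ in each of these cubes and at most $C'nv$ in $\Omega$, where $c'$ and $C'$ depend only on $d$. By Chernoff's bound, outside an event of probability $Ce^{-cnv}$, each cube has at least $c'nv/2$ points and $N(\Omega)\le2C'nv$. With $c_2:=c'/4$ and $C_2:=2C'$, all the bodies under consideration are then balanced. Thus
\[
\mathbb P\{v<W_0(s)\le2v\}\le Ce^{-cnv}.
\]
Summing over $v=2^j/n$, $j\ge0$, gives $\E W_0(s)^2\le Cn^{-2}$. Lemma \ref{norms} now gives $\E\|t_0\|_p\le C\psi_0(1/n)$.

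\emph{Part (c).} We use the relative deviation inequalities of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL}. For $n\ge2$, they imply that with probability at least $1-n^{-2}$, every ellipsoid $E\subset\R^m$ satisfies
\[
\tfrac12\E N(E)-C\log n\le N(E)\le2\E N(E)+C\log n .
\]
By the Borel-Cantelli lemma, this holds almost surely for all large $n$. Fix such a design. Every convex body $\Omega$ lies in an ellipsoid of volume at most $m^m|\Omega|$. Hence, for suitable $c_2$ and $C_2$, every convex body in $B_1$ of volume at least $Cn^{-1}\log n$ is balanced. So $W_0(s)\le Cn^{-1}\log n$ for all $g$ and $s$, and Lemma \ref{norms} applies.

\emph{Part (d).} Let $\delta:=An^{-1/m}$. Keep only a maximal $\delta$-separated subset of the directions, and apply the estimator to these, with $n$ unchanged in all definitions. Since $\pi$ is bi-Lipschitz on $B_1$, the points $X_i$ are $c\delta$-separated, and every ball of radius $C\delta$ in $B_1$ contains one of them. Comparing volumes, we find that
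\[
cn|U|\le N(U)\le Cn|U|
\]
for every convex body $U\subseteq B_1$ that contains a ball of radius a large enough multiple of $\delta$. By the observation above, we can choose $c_2$, $C_2$ and $C_3$ so that every convex body in $B_1$ containing a ball of radius $C_3\delta$ is balanced.

Let $\omega(x):=\max_{|y|\le C_3\delta}\Delta_g(x,y)$. If $t(x)\ge\omega(x)$, then $M_g(x,t(x))\supseteq C_3\delta B$, so $\Sigma_0(x)$ is empty and $x\notin I_0$. Therefore $t_0\le\omega$.

By \eqref{delta}, $\omega\le C\delta$. Put $\delta':=mC_3\delta$, and let $e_1,\dots,e_m$ be the standard basis. The ball $C_3\delta B$ lies in the convex hull of the points $\pm\delta'e_j$, so $\omega(x)\le\sum_j\Delta_g(x,\delta'e_j)$. For a function $\varphi$ of one variable, put $\Phi(z):=\varphi(z+\delta')-\varphi(z)$. Then
\[
\int_{-1}^1\bigl(\varphi(z+\delta')+\varphi(z-\delta')-2\varphi(z)\bigr)\,dz=\int_{1-\delta'}^1\Phi-\int_{-1-\delta'}^{-1}\Phi .
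\]
If $\varphi$ is $C$-Lipschitz on $[-1-\delta',1+\delta']$, this is at most $C\delta^2$. Applying it to $g$ along coordinate lines gives $\int_I\omega\le C\delta^2$. Hence
\[
\|t_0\|_p\le\|\omega\|_1^{1/p}\|\omega\|_\infty^{1-1/p}\le C\delta^{1+1/p},
\]
and (d) follows.
\end{IEEEproof}

\section{A volume lower bound}\label{volume}

It remains to prove Lemma \ref{geom}. The lemma expresses a Mahler-type reciprocity between a cap of a convex set and the corresponding cap of its dual. Arya, Arya, da Fonseca and Mount \cite{AAFM} used such a reciprocity to count disjoint Macbeath regions of a given width and volume. We need a form in which the sets attached to one slope are nested, because that is what allowed all levels to be treated together in Lemma \ref{norms}.

\begin{IEEEproof}[Proof of Lemma \ref{geom}]
For $s\in\R^m$, let $x_s$ be the unique minimizer of $g(y)-\langle s,y\rangle$, and define
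\[
e_s(y):=g(y)-g(x_s)-\langle s,y-x_s\rangle,\qquad S(s,t):=\{y:e_s(y)\le t\}.
\]
Because $g\in\G$, we have $|2x_s-s|\le1$ and $e_s(y)\ge|y-x_s|^2$. Let $B_0$ be the centered ball of radius $2\sqrt m+3$, and put
\[
\Omega(s,t):=x_s+41\bigl(S(s,3t)-S(s,3t)\bigr).
\]
These convex bodies are continuous in $s$ and increasing in $t$. For $s\in B_0$ and $t\le1$, they all lie in a ball $B_1$ that depends only on $d$.

Fix $x\in I$ and $0<t\le1$, and write $M:=M_g(x,t)$. Consider the approximate subdifferential
\[
\partial:=\{s:\ g(x+y)\ge g(x)+\langle s,y\rangle-t\text{ for all }y\}=\{s:e_s(x)\le t\}.
\]
It is closed and convex. Testing with unit vectors $y$ shows that $\partial\subseteq B_0$. If $s_0$ is a subgradient of $g$ at $x$, then $g(x+y)\ge g(x)+\langle s_0,y\rangle+|y|^2$, so $\partial\supseteq s_0+2\sqrt tB$. John's theorem thus provides a point $\bar s$ and a centered ellipsoid $\El$ with
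\[
\bar s+\El\subseteq\partial\subseteq\bar s+m\El .
\]
Let $\El^\circ:=\{y:h_\El(y)\le1\}$ be the polar ellipsoid. We claim that
\begin{equation}\label{polar}
\frac t{4m}\,\El^\circ\subseteq M .
\end{equation}

To see this, let $y\notin M$. After replacing $y$ by $-y$ if necessary, $g(x+y)-g(x)-\langle s_0,y\rangle>t/2$. Then
\[
g(x+\lambda y)\ge g(x)+\lambda\langle s_0,y\rangle+\lambda t/2-t\qquad\text{for all }\lambda\in\R .
\]
For $\lambda\le1$ this follows from the subgradient inequality, and for $\lambda\ge1$ it follows from convexity. By the Hahn-Banach theorem, the right side extends from this line to an affine minorant of $g$ on $\R^m$. The minorant has the value $g(x)-t$ at $x$, so its slope $s_1$ lies in $\partial$. Also $\langle s_1-s_0,y\rangle=t/2$. Since $s_1-s_0\in2m\El$, we get $h_\El(y)\ge t/(4m)$. As $M$ is closed, this proves \eqref{polar}.

We now show that $\bar s+\frac12\El\subseteq\Sigma(x,t)$. Let $s\in\bar s+\frac12\El$, and write $S:=S(s,3t)$. For $y\in M$,
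\[
e_s(x+y)+e_s(x-y)=2e_s(x)+\Delta_g(x,y)\le3t .
\]
Both terms on the left are nonnegative, so $x+M\subseteq S$. Hence $x-x_s\in S-S$ and $2M\subseteq S-S$. It follows that $x+80M\subseteq\Omega(s,t)$.

Conversely, suppose that $x+y\in S$. Since $s+\frac12\El\subseteq\partial$,
\[
\tfrac12h_\El(y)-t\le g(x+y)-g(x)-\langle s,y\rangle=e_s(x+y)-e_s(x)\le3t .
\]
So $S\subseteq x+8t\El^\circ\subseteq x+32mM$, by \eqref{polar}. Therefore $|\Omega(s,t)|\le C_1|M|$ with $C_1:=(41\cdot64m)^m$, and $s\in\Sigma(x,t)$.

Finally, $|\El|\,|\El^\circ|=|B|^2$ for every centered ellipsoid. Using \eqref{polar} once more,
\[
|\Sigma(x,t)|\,|M|\ge2^{-m}|\El|\Bigl(\frac t{4m}\Bigr)^m|\El^\circ|=\frac{|B|^2}{(8m)^m}\,t^m ,
\]
which completes the proof.
\end{IEEEproof}

\section{Conclusion}

We found the exact relation between the Bayes risk and $f$-divergences in finite decision problems, and with it the optimal form of the generalized Fano inequality for every prior. For the reconstruction of convex bodies, we determined the minimax rate in every dimension and every $L^p$ norm. The rate changes at $p=d+3$.

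Some questions remain. We have not tracked the dependence of the constants on $d$, our estimator is not computationally practical, and directions chosen sequentially from the data are not covered. We also do not know whether a well-chosen fixed design can remove the logarithm in Theorem \ref{rates}(c) for every $p$. That logarithm matters only for nearly noiseless data, when $\sigma^2/\Gamma^2<n^{-2/m}(\log n)^{1+2/m}$.

\end{document}
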